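\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\title{Infinite order Dehn twists and families of definite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dehn twist along the boundary of a smooth 4-manifold bounded by a Seifert manifold with nonzero Euler number. Suppose that the intersection form is zero, or that it is positive-definite and unimodular and $b_1=0$. We prove that the twist has infinite order, even in the abelianization of the mapping class group, unless the Seifert invariants belong to an explicit list. For every manifold on the list, the circle action extends over such a filling. In particular, we determine which Seifert manifolds bound a rational homology ball on which the twist has finite order.
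\end{abstract}

\maketitle

\section{Introduction}

Rotating a boundary circle of a surface produces a Dehn twist, and a circle action on the boundary of a 4-manifold produces a diffeomorphism in the same way. By a \emph{Seifert manifold} we mean a closed, connected, oriented 3-manifold $Y$ together with a smooth effective circle action without fixed points. A \emph{filling} is a smooth, compact, connected, oriented 4-manifold $X$ with $\partial X=Y$. Choose a collar $Y\times[0,1]$ of $\partial X=Y\times\{1\}$ and a smooth function $f\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. The \emph{boundary Dehn twist} $t_X$ is given on the collar by
\[
(y,s)\mapsto (e^{2\pi i f(s)}\cdot y,\ s),
\]
and is the identity elsewhere. We regard it as an element of $\MCG(X)=\pi_0(\mathrm{Diff}^+(X,\partial X))$.

For $Y=S^3$ the twist has order at most two. It is nontrivial on the punctured K3 surface \cite{BK22,KM20}, even after one stabilization \cite{Lin23}, although it is a commutator there and on many other manifolds \cite{Lind26}. Konno, Mallick and Taniguchi \cite{KMT} used two-parameter families to detect the first exotic twists along other Seifert manifolds. The result closest to ours is the theorem of Kang, Park and Taniguchi \cite[Theorem 1.1]{KPT}: if $Y\neq S^3$ is a Seifert integral homology sphere and $X$ is a positive-definite filling with $b_1(X)=0$, then $t_X$ has infinite order in $\MCG(X)$.

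Independently, Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM1} proved infinite order for rational homology balls bounded by some of the Casson--Harer spheres. They also treated certain symplectic or definite fillings of Seifert manifolds whose reduced Floer homology has rank one in the canonical spin$^c$ structure. Their sequel \cite{KLMM2} concerns symplectic fillings with $b^+>0$. For further results see \cite{Miy24,Kon26b} and the survey \cite{Kon26a}.

In this article we pass from homology spheres to all Seifert manifolds with nonzero Euler number, and from $\MCG(X)$ to its abelianization. Exceptions appear in this generality, and we find all of them. We always orient $Y$ as the boundary of a negative-definite star-shaped plumbing. We write $g$ for the genus of the base, $-b_0$ for the central weight, and $(\alpha_i,\beta_i)$, with $0<\beta_i<\alpha_i$, for the invariants of the singular fibers. The Euler number is $-\varepsilon$, where
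\[
\varepsilon=b_0-\sum_i\frac{\beta_i}{\alpha_i}>0 .
\]

\begin{defn}
Two singular fibers are \emph{complementary} if $\beta_i/\alpha_i+\beta_j/\alpha_j=1$. We call $Y$ \emph{standard} if its singular fibers can be divided into complementary pairs and at most two further fibers, in such a way that $1/\varepsilon$ is the product of the multiplicities of the further fibers (the empty product being $1$).

A filling $X$ is \emph{admissible} if either its intersection form is zero, or $b_1(X)=0$ and the form on $H_2(X;\Z)/\mathrm{torsion}$ is positive-definite and unimodular.
\end{defn}

Thus the standard manifolds are obtained from the Seifert fibrations of $S^3$ by adding complementary pairs and genus. Rational homology balls are admissible. So are all positive-definite fillings with $b_1=0$ of an integral homology sphere.

\begin{thm}\label{thm:main}
Let $Y$ be a Seifert manifold with nonzero Euler number.
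\begin{enumerate}
\item If $Y$ is not standard, then for every admissible filling $X$ the twist $t_X$ has infinite order in the abelianization of $\MCG(X)$.
\item If $Y$ is standard, then the circle action extends over some admissible filling $X$, and $t_X$ is trivial. When $g=0$, we can take $X$ to be a rational homology ball.
\end{enumerate}
\end{thm}

So a power of the twist is trivial on some admissible filling exactly when the action itself extends over one. For homology spheres we obtain the following strengthening of \cite[Theorem 1.1 and Corollary 1.2]{KPT}.

\begin{cor}\label{cor:ZHS}
Let $Y\neq S^3$ be a Seifert integral homology sphere, and let $X$ be a positive-definite filling with $b_1(X)=0$. Then no nonzero power of $t_X$ is a product of commutators and elements of finite order in $\MCG(X)$. If $X$ is simply connected, these powers are exotic.
\end{cor}

Theorem \ref{thm:main} also applies when the reduced Floer homology of $Y$ vanishes, and even to lens spaces.

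\begin{cor}\label{cor:balls}
The boundary Dehn twist has infinite order in the abelianization of $\MCG(X)$ in the following cases.
\begin{enumerate}
\item $X$ is the disk cotangent bundle of $\RP^2$, and the action is the geodesic flow.
\item $X$ is the Milnor fiber of a smoothing with Milnor number zero of a weighted homogeneous normal surface singularity, other than a smooth point.
\end{enumerate}
\end{cor}

The twist in (1) is Seidel's twist along $\RP^2$ \cite{Sei00}. It therefore has infinite order smoothly, whereas the twist along the zero section of $T^*S^2$ has order two. For an equivariant smoothing, the boundary twist is a power of the monodromy \cite[Proposition 2.14]{KLMM1}. Hence (2) shows that the monodromy has infinite order, for instance for the Wahl singularities $\frac1{n^2}(1,na-1)$. These singularities are rational, so they lie outside the range of \cite{KLMM2}.

Admissibility cannot be omitted from Theorem \ref{thm:main}(1). The action always extends over the negative-definite plumbing, which is unimodular if $Y$ is a homology sphere. Also, the free action on $L(n,1)$, $n\ge2$, is not standard, but it extends over the positive-definite toric plumbing of $n-1$ spheres of square $2$. We do not determine what happens for general positive-definite fillings that are not unimodular or have $b_1>0$.

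Our argument uses neither Floer theory nor the homotopy coherent actions of \cite{KPT}; Remark \ref{rem:coherent} explains why we avoid the latter. It runs as follows.
\begin{itemize}
\item We cap off $X$ with the plumbing. If a power of $t_X$ is a product of commutators, we get a family of closed definite 4-manifolds over a surface, in which the plumbing is rotated by the circle action (Section \ref{sec:families}).
\item By a theorem of Baraglia \cite{Bar21,Bar23}, suitable families of Dirac operators then have vanishing first Chern class (Section \ref{sec:dirac}).
\item We compute this class by localization. The outcome is that an explicit cubic polynomial vanishes at every vertex of a cube in Donaldson's diagonal lattice (Section \ref{sec:localization}).
\item We show that this forces $Y$ to be standard (Section \ref{sec:lattice}). This is the main step.
\end{itemize}
Embedding the plumbing lattice in a diagonal lattice is a well-established way of studying definite fillings; see especially \cite{Lis07,Lec19,IM20}. The cubic equation is the additional information that the twist supplies.

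\section{Dehn twists and families over surfaces}\label{sec:families}

Let $P$ be the plumbing bounded by $Y$. It has a central surface $C$ of genus $g$ and square $-b_0$. For each singular fiber $(\alpha,\beta)$ it has a chain of spheres with squares $-b_1,\dots,-b_l\le-2$, where $\alpha/\beta=[b_1,\dots,b_l]$ is the negative continued fraction. The circle action extends over $P$, preserving the spheres and fixing $C$ pointwise \cite{OW71,Orl72}. Reversing the action only inverts $t_X$, so we may assume that it has weight $+1$ on the normal bundle of $C$. Put
\[
Z=P\cup_Y(-X).
\]

\begin{lem}\label{lem:family}
Suppose that $t_X^k$ is a product of commutators in $\MCG(X)$, with $k\ne0$. Then there are a closed oriented surface $B$, a principal circle bundle $L\to B$ of degree $\pm k$, and a smooth oriented $Z$-bundle $E\to B$ containing $E_P=L\times_{S^1}P$ as a subbundle.
\end{lem}

\begin{proof}
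The relation gives an $X$-bundle with trivialized boundary over a compact oriented surface $B_0$ with one boundary circle, along which the monodromy is $t_X^k$. Gluing in $P\times B_0$, we get a $Z$-bundle. Let $\rho_\tau$ be the diffeomorphism of $Z$ that acts by $e^{2\pi i\tau}$ on $P$, by $(y,s)\mapsto(e^{2\pi i\tau f(s)}\cdot y,s)$ on the collar, and trivially elsewhere. As $\tau$ goes from $0$ to $k$, this path joins the identity to $t_X^k\cup\mathrm{id}_P$. It therefore trivializes the bundle over $\partial B_0$, and we use it to attach $Z\times D^2$. On $P$ the path is the circle action traversed $k$ times, which gives the description of $E_P$.
\end{proof}

Next we construct fillings of the standard manifolds. That complementary pairs do not affect the existence of rational homology balls is well known; see \cite{Lec19}.

\begin{lem}\label{lem:standard}
If $Y$ is standard, its action extends over a filling $X$ with zero intersection form, which is a rational homology ball if $g=0$. On this filling $t_X$ is trivial.
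\end{lem}

\begin{proof}
Let $u,u'$ be the multiplicities of the further fibers, a missing fiber counting as $1$. The equation $\varepsilon=1/(uu')$ shows that $u$ and $u'$ are coprime, and it determines the invariants of these fibers. They are those of the boundary of $B^4$ with the linear action of weights $(u,u')$. We start from this ball.

To add a complementary pair, let $W$ be the product of a fibered solid torus of type $(\alpha,\beta)$ with an interval. Its boundary has two complementary singular fibers and Euler number zero. Glue $W$ on equivariantly, along neighborhoods $S^1\times D^2$ of regular fibers in the two boundaries. The boundary acquires the pair and keeps its Euler number. The rational homology is unchanged, because $S^1\times D^2\to W$ is a rational homology equivalence.

To raise the genus by one, attach $S^1\times D^2\times[0,1]$ along neighborhoods of two regular fibers. The new rational second homology is carried by a vertical torus in the boundary, so the intersection form remains zero.

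Finally, take an equivariant collar. Act by $e^{2\pi i(\tau+(1-\tau)f(s))}$ on the collar and by $e^{2\pi i\tau}$ off it. For $0\le\tau\le1$ this is an isotopy rel boundary from $t_X$ to the identity.
\end{proof}

\begin{rem}\label{rem:coherent}
It is asserted in \cite[Proposition 3.5 and Remark 3.6]{KPT}, for an arbitrary filling, that $t_X^k=1$ yields an $X$-bundle over $B\Z_\ell$ extending the Borel construction on $Y$, for odd primes $\ell\nmid k$. In this generality the assertion fails. Take $X=T^4\smallsetminus\mathring B^4$ and the action of weights $(1,2)$ on $S^3$, so that $t_X^2=1$, and let $\ell\ge7$. Capping off such a bundle would give a $T^4$-bundle with a section whose normal Euler class is nonzero in $H^4(B\Z_\ell;\mathbb F_\ell)$. As $\mathrm{GL}_4(\Z)$ has no element of order $\ell$, the mod $\ell$ cohomology of the total space is an exterior algebra over that of the base, on classes $\xi_1,\dots,\xi_4$ of degree one that vanish on the section. The class dual to the section annihilates $\xi_1\xi_2\xi_3\xi_4$. It thus has no constant term, and restricts to zero on the section. But this restriction is the Euler class.

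The difficulty starts with the 4-cells, where the isotopy has to commute with itself. Lemma \ref{lem:family} involves only a 2-dimensional base. We use no result that depends on the assertion above, and the main theorem of \cite{KPT} follows from ours.
\end{rem}

\section{The Dirac index of a family of definite 4-manifolds}\label{sec:dirac}

Apart from the treatment of $b_1(Z)>0$, the following is due to Baraglia \cite{Bar21}, \cite[Theorem 3.1]{Bar23}. We write $p_1$ for the first Pontryagin class of the vertical tangent bundle.

\begin{prop}\label{prop:dirac}
Let $E\to B$ be a smooth oriented bundle over a closed oriented surface, whose fiber is a closed connected 4-manifold $Z$ with $b^+(Z)=0$. Let $\fraks$ be a spin$^c$ structure on $Z$ with $c_1(\fraks)^2=\sigma(Z)$. If $\wt c\in H^2(E;\Q)$ restricts to $c_1(\fraks)$ on a fiber, then
\[
\int_E\left(\wt c^{\,3}-\wt c\,p_1\right)=0 .
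\]
\end{prop}

\begin{proof}
We are free to pull back along maps of surfaces of nonzero degree. The monodromy permutes the finitely many spin$^c$ structures with the same rational Chern class as $\fraks$, so after passing to a finite cover it fixes $\fraks$. Then $\fraks$ extends over the complement of a disk in $B$. The obstruction to extending it over all of $B$ is a class $o\in H^2(B;H^1(Z;\Z))$, with local coefficients. Up to sign, $2o$ is the Serre differential $d_2c_1(\fraks)$, so the existence of $\wt c$ implies that $o$ is torsion. Pulling back along a $\pi_1$-surjective map of degree $n$ multiplies $o$ by $n$. We may therefore assume that $\fraks$ extends to a spin$^c$ structure $\wt\fraks$ on the vertical tangent bundle.

Choose fiberwise metrics. Since $b^+(Z)=0$, we can choose fiberwise reference connections with anti-self-dual curvature. Consider the monopole map on pairs $(a,\phi)$ with $a$ in the image of $d^*$. On each fiber this is the map of \cite{BF04} over a single point of the Picard torus, so preimages of bounded sets are bounded. Finite-dimensional approximation \cite{BF04,BK22} gives a fiberwise $S^1$-equivariant map of sphere bundles
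\[
S^{V\oplus W}\to S^{V'\oplus W}.
\]
Here $W$ is an oriented real bundle with trivial action, and $V,V'$ are complex bundles with $V-V'$ equal to the Dirac index. The map is the identity on $S^W$, because $d^+\colon\operatorname{im}d^*\to\Omega^+$ is an isomorphism.

The index has rank $(c_1(\fraks)^2-\sigma(Z))/8=0$, so the equivariant Thom class of the target pulls back to a scalar multiple of that of the source. Restricting to $S^W$, we find that the equivariant Euler classes of $V$ and $V'$ are proportional. Hence $c_1(V)=c_1(V')$. By the families index theorem,
\[
0=\int_B c_1(V-V')=\frac1{48}\int_E\left(c_1(\wt\fraks)^3-c_1(\wt\fraks)p_1\right).
\]

The same holds after twisting $\wt\fraks$ by any line bundle that is trivial on the fibers. The resulting Chern classes form a coset of a lattice of full rank in the affine space of rational lifts of $c_1(\fraks)$. A polynomial that vanishes on this coset vanishes on the whole affine space.
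\end{proof}

\section{Localization on the plumbing}\label{sec:localization}

\subsection{An orthogonal basis}
Give $V=H_2(P;\Q)$ the positive-definite inner product $\ip xy=-x\cdot y$. Put $N=\dim V$ and $\omega=-[C]$, so that $|\omega|^2=b_0$. Along a chain with squares $-b_1,\dots,-b_l$, define
\[
w_0=0,\qquad w_1=1,\qquad w_{i+1}=b_iw_i-w_{i-1}.
\]
The differences $w_{i+1}-w_i$ are positive and nondecreasing. The usual identities for continued fractions give
\begin{equation}\label{eq:chain}
w_{l+1}=\alpha,\qquad \sum_{i=1}^l\frac1{w_iw_{i+1}}=\frac\beta\alpha .
\end{equation}

Let $\Pi$ be the set of isolated fixed points of $P$. There is one for each sphere, namely its pole farther from $C$, so $\Pi$ is divided into chains as well. If $p$ is the point of the $i$-th sphere in a chain, let $v_p$ be the class of that sphere, and put
\[
w_p=w_i,\qquad w_p'=w_{i+1},\qquad n_p=w_pw_p',\qquad Q_p=\frac{w_p}{w_p'}+\frac{w_p'}{w_p}.
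\]
The tangent weights at $p$ are $-w_p$ and $w_p'$. Let $p^-$ be the point preceding $p$ in its chain. If $p$ is the first point, $p^-$ is a formal symbol with $\Phi_{p^-}=0$. Define $\Phi_p\in V$ by
\begin{equation}\label{eq:step}
\Phi_p-\Phi_{p^-}=w_pv_p .
\end{equation}
The recursion shows that $\Phi_p$ is orthogonal to the earlier spheres of its chain, and that $\ip{\Phi_p}{v_p}=w_p'$. Thus the $\Phi_p$ are pairwise orthogonal, with
\begin{equation}\label{eq:phi}
|\Phi_p|^2=n_p,\qquad \ip\omega{\Phi_p}=1 .
\end{equation}
We add one more index $\infty$, and set
\[
\Omega=\Pi\cup\{\infty\},\qquad n_\infty=\frac1\varepsilon,\qquad \Phi_\infty=\frac1\varepsilon\Big(\omega-\sum_{p\in\Pi}\frac{\Phi_p}{n_p}\Big).
\]
By \eqref{eq:chain}, $\{\Phi_p\}_{p\in\Omega}$ is an orthogonal basis of $V$, and \eqref{eq:phi} holds for $p=\infty$ too. In particular, $\omega=\sum_\Omega\Phi_p/n_p$ and $b_0=\sum_\Omega1/n_p$. Finally, define $Q_\infty$ by
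\begin{equation}\label{eq:Qinf}
\sum_{p\in\Omega}(Q_p-3)=-b_0 ,
\end{equation}
and for $x\in V$ put
\[
x(p)=\ip x{\Phi_p},\qquad F(x)=\sum_{p\in\Omega}\left(\frac{x(p)^3}{n_p}-Q_p\,x(p)\right)+\ip x\omega .
\]

\subsection{The cubic equation}
Write $x\in V$ as a combination of $C$ and the spheres, and let $\wt x\in H^2_{S^1}(P,\partial P;\Q)$ be the same combination of their equivariant Poincar\'e duals. Let $S$ be the generator of $H^2(BS^1)$.

\begin{lem}\label{lem:localization}
If $|x|^2=N$, then $\int_P(\wt x^{\,3}-\wt x\,p_1)=-F(x)\,S$.
\end{lem}

\begin{proof}
Let $h$ be the orientation class of $C$, and put $\mu=x\cdot C=\ip x\omega$. Then $\wt x|_C=-\lambda S+\mu h$ for some $\lambda\in\Q$. Localization on the successive spheres gives $\wt x|_p=(x(p)-\lambda)S$ for $p\in\Pi$. The normal bundle of $C$ has equivariant Euler class $S-b_0h$. We have $p_1|_C=(S-b_0h)^2$ and $p_1|_p=n_pQ_pS^2$. For a class $\xi$ vanishing near $\partial P$, the localization formula \cite{AB84} reads
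\[
-\int_P\xi=\sum_{p\in\Pi}\frac{\xi|_p}{n_pS^2}-\int_C\frac{\xi|_C}{S-b_0h}.
\]
For $\xi=\wt x$ the left side vanishes for degree reasons. So $\sum_\Pi(x(p)-\lambda)/n_p=\mu-b_0\lambda$. The right side equals $\sum_\Omega(x(p)-\lambda)/n_p$, and therefore $\lambda=x(\infty)$. We then get
\begin{align*}
-\frac1S\int_P\wt x^{\,3}&=\sum_{p\in\Omega}\frac{(x(p)-\lambda)^3}{n_p}-3\lambda^2\mu+b_0\lambda^3=\sum_{p\in\Omega}\frac{x(p)^3}{n_p}-3\lambda|x|^2,\\
-\frac1S\int_P\wt x\,p_1&=\sum_{p\in\Pi}Q_p(x(p)-\lambda)-\mu-b_0\lambda .
\end{align*}
Subtract, and use $Q_\infty=3N-b_0-\sum_\Pi Q_p$.
\end{proof}

\begin{prop}\label{prop:cube}
Suppose that $X$ is admissible and that $t_X$ has finite order in the abelianization of $\MCG(X)$. Then $V$ has an orthonormal basis $e_1,\dots,e_N$ such that
\begin{enumerate}
\item[(a)] $\omega$ and all the $v_p$ have integer coordinates;
\item[(b)] $F(\pm e_1\pm\dots\pm e_N)=0$ for every choice of signs.
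\end{enumerate}
\end{prop}

\begin{proof}
The map $H_1(Y;\Q)\to H_1(P;\Q)$ is an isomorphism. So $b_1(Z)=b_1(X)$, and $H_2(Z;\Q)$ is spanned by classes from $P$ and from $X$. Hence $Z$ is negative-definite. By Donaldson's theorem \cite{Don87}, the lattice $H_2(Z;\Z)/\mathrm{torsion}$ is diagonal. The image of $H_2(X;\Z)$ is a unimodular sublattice, possibly zero, and so it is an orthogonal summand. Every vector of norm one lies in this summand or in its complement, so both are diagonal. The complement spans $V$, and an orthonormal basis $e_1,\dots,e_N$ of it satisfies (a). Let $c_X$ be the sum of an orthonormal basis of the summand.

Take $E\to B$ as in Lemma \ref{lem:family}, and let $c=\pm e_1\pm\dots\pm e_N$. The class $\wt c$ defines a class on $E$ supported in $E_P$, which we also denote by $\wt c$.

We claim that, after passing to a finite cover of $B$, the dual of $c_X$ has a lift $\wt c_X\in H^2(E;\Q)$ with $\wt c\cdot\wt c_X^{\,2}=0$. If the form of $X$ is zero, take $\wt c_X=0$. Otherwise $b_1(Z)=0$. The monodromy on the definite lattice becomes trivial on a finite cover, and then a lift exists by the Serre spectral sequence. Moreover, $Y$ is a rational homology sphere, since $b_1(X)=0$ and the form of $X$ is nondegenerate. So $P$ is simply connected. As $\wt c_X$ vanishes on the fibers of $E_P$, its restriction to $E_P$ is pulled back from $B$, and has square zero. This proves the claim.

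Both classes $\pm c+c_X$ are characteristic with square $\sigma(Z)$. Apply Proposition \ref{prop:dirac} to $\pm\wt c+\wt c_X$ and subtract. We obtain $\int_{E_P}(\wt c^{\,3}-\wt c\,p_1)=0$. By Lemma \ref{lem:localization}, this integral is $\pm\deg(L)F(c)$, and $\deg(L)\neq0$.
\end{proof}

\section{Solving the cubic equation}\label{sec:lattice}

This section is elementary, and proves the following.

\begin{thm}\label{thm:lattice}
If $V$ has an orthonormal basis satisfying \textup{(a)} and \textup{(b)} of Proposition \ref{prop:cube}, then $Y$ is standard.
\end{thm}

Fix such a basis. We may change the sign of any $e_j$ whenever it is convenient. By (a), $\Phi_p$ is an integer vector for $p\in\Pi$, but $\Phi_\infty$ need not be.

\subsection{The equations}
Put $x_j(p)=\ip{e_j}{\Phi_p}$. The $x_j$ form an orthonormal basis of the functions on $\Omega$, for the measure that gives $p$ mass $1/n_p$. All means below are taken for this measure. Set
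\[
T_{jkl}=\sum_{p\in\Omega}\frac{x_j(p)x_k(p)x_l(p)}{n_p},\qquad A_{jk}=T_{jjk},\qquad d_j=T_{jjj},\qquad d=\sum_jd_je_j .
\]
Expand $F(\pm e_1\pm\dots\pm e_N)$ as a multilinear polynomial in the signs. The coefficient of a product of three distinct signs is $6T_{jkl}$. Since $\sum_kT_{jkk}=\sum_px_j(p)$, the coefficient of the $j$-th sign is $\ip\omega{e_j}-2d_j-\sum_p(Q_p-3)x_j(p)$. All these coefficients vanish by (b). The first kind gives
\begin{equation}\label{eq:conic}
x_jx_k=A_{jk}x_j+A_{kj}x_k\qquad(j\neq k).
\end{equation}
The second kind gives $\omega-2d=\sum_p(Q_p-3)\Phi_p$. Pairing this with $\Phi_p$ and with $\omega$, and using \eqref{eq:Qinf}, we get
\begin{equation}\label{eq:linear}
(Q_p-3)n_p=1-2\ip d{\Phi_p},\qquad \ip d\omega=|\omega|^2 .
\end{equation}

For a nonempty subset $a\subset\Omega$, define
\[
\frac1{n_a}=\sum_{p\in a}\frac1{n_p},\quad \Phi_a=n_a\sum_{p\in a}\frac{\Phi_p}{n_p},\quad Q_a=3+\sum_{p\in a}(Q_p-3),\quad q_a=n_aQ_a,\quad R_a=q_a-3n_a .
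\]
Then $|\Phi_a|^2=n_a$, disjoint subsets give orthogonal vectors, and \eqref{eq:linear} gives
\begin{equation}\label{eq:R}
R_a=1-2\ip d{\Phi_a}.
\end{equation}
For a single point $p\in\Pi$, we have $q_p=w_p^2+w_p'^2$.

\subsection{Blocks and clusters}
Let $\Omega_j$ be the support of $x_j$. For $j\ne k$, equation \eqref{eq:conic} leaves three possibilities.
\begin{itemize}
\item If $A_{jk}=A_{kj}=0$, then $\Omega_j$ and $\Omega_k$ are disjoint.
\item If exactly one of these numbers vanishes, then one of the two functions is a nonzero constant on the support of the other.
\item If neither vanishes, then $\Omega_j=\Omega_k$, and on this set $A_{jk}/x_k+A_{kj}/x_j=1$.
\end{itemize}
In particular, any two supports are nested or disjoint. The maximal supports partition $\Omega$, and we call them \emph{blocks}.

A \emph{cluster} is a nonempty set $a\subset\Omega$ such that each $x_j$ is either constant on $a$, or supported in $a$ with mean zero. Single points are clusters. For a cluster $a$, let $J_a$ be the set of $j$ for which $x_j$ is not constant on $a$. These $x_j$ span the functions of mean zero supported in $a$. For $p\in a$, the vector $\Phi_p-\Phi_a$ is the part of $\Phi_p$ in the coordinates $J_a$, and
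\begin{equation}\label{eq:psi}
|\Phi_p-\Phi_a|^2=n_p-n_a,\qquad \ip{\Phi_p-\Phi_a}{\Phi_{p'}-\Phi_a}=-n_a\quad(p'\in a,\ p'\ne p).
\end{equation}
A block that is not a cluster is called \emph{irregular}.

\begin{lem}\label{lem:split}
Let $a$ be a cluster with $|a|\ge2$ or an irregular block. Let $I$ be the set of $j$ such that $\Omega_j=a$ and $x_j$ is not constant on $a$, and put $m=|I|$.
\begin{enumerate}
\item We have $m\ge1$. All the $x_j$ with $j\in I$ have the same level sets in $a$, which we call the \emph{children} of $a$. Each child is a cluster.
\item A cluster has $m+1$ children. An irregular block has $m$ children, and then $m\geq2$.
\item For every child $r$ there is $j\in I$ such that, after a change of sign, $x_j(r)>0$ and $x_j(r)>x_j(s)$ for all other children $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $a$ is a cluster, and let $a'$ be maximal among the supports $\Omega_j$ with $j\in J_a$. Each $x_j$ with $j\in J_a$ is supported in $a'$ or off $a'$, so it has mean zero on $a'$. The same then holds for every function of mean zero on $a$, which forces $a'=a$. Thus $m\ge1$. Suppose instead that $a$ is an irregular block. If some $x_j$ with support $a$ were constant on $a$, orthogonality would make $a$ a cluster. So $I$ consists of all $j$ with $\Omega_j=a$, and again $m\geq1$.

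Distinct $j,k\in I$ fall under the third possibility above, so $x_j$ and $x_k$ have the same level sets. If $k\notin I$, then either $x_k$ is constant on $a$ or $\Omega_k\subsetneq a$. In the second case, every $x_j$ with $j\in I$ is a nonzero constant on $\Omega_k$. So $\Omega_k$ lies in one child, and $x_k$ has mean zero by orthogonality. This proves (1).

The functions supported in $a$ and constant on each child are orthogonal to all $x_k$ with $\Omega_k\subsetneq a$. A basis for them therefore consists of the $x_j$ with $j\in I$, together with the indicator function of $a$ if $a$ is a cluster. This proves (2).

For a child $s$, put $g_s=\sum_{j\in I}x_j(s)e_j$. Then $\Phi_s=\Phi_a+g_s$ with $g_s\perp\Phi_a$ if $a$ is a cluster, and $\Phi_s=g_s$ if $a$ is irregular. So $\ip{g_r}{g_s}\le0$ for $s\ne r$. Let $\theta$ be the reciprocal of one of the $x_j$, $j\in I$. By the third possibility, each of them has the form $x_j=\gamma_j/(\theta-\mu_j)$. Choose a child $s$ such that $\theta(s)$ is adjacent to $\theta(r)$ among the values of $\theta$. Some $x_j$ has opposite signs on $r$ and $s$, so $\mu_j$ lies between $\theta(r)$ and $\theta(s)$. Then $\theta(r)$ is the value closest to $\mu_j$ on its side, which gives (3).
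\end{proof}

In the setting of Lemma \ref{lem:split}, we keep the notation $g_s$, and write
\[
(n,q,R)=\begin{cases}(n_a,q_a,R_a)&\text{if $a$ is a cluster,}\\ (0,1,1)&\text{if $a$ is an irregular block.}\end{cases}
\]
For distinct children $s,t$ and for $j\in I$, we then have
\begin{gather}
n_s=n+|g_s|^2,\qquad \ip{g_s}{g_t}=-n,\qquad R_s=R-2\ip d{g_s},\label{eq:children}\\
e_j=\sum_s\frac{x_j(s)}{n_s}\,g_s,\qquad d_j=\sum_s\frac{x_j(s)^2}{n_s}\,x_j(s),\qquad\sum_s\frac{x_j(s)^2}{n_s}=1 .\label{eq:average}
\end{gather}
If $a$ is a cluster, then also $\sum_sg_s/n_s=0$.

We now bring in the chains. A point $p\in a\cap\Pi$ is an \emph{entry} of a subset $a$ if $p^-\notin a$, and $w_p$ is its \emph{weight}. If $p$ is an entry of a cluster $a$, then $\Phi_p-\Phi_a$ is divisible by $w_p$, by \eqref{eq:step}.

\begin{lem}\label{lem:noexit}
Let $a$ be a block or a cluster with $|a|\ge2$. If $p^-\in a$, then $p\in a$. In particular, each chain lies in a single block.
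\end{lem}

\begin{proof}
Suppose that $p\notin a$. If $a$ is a cluster, the coordinates $J_a$ vanish at $p$, so $\Phi_{p^-}-\Phi_a$ is divisible by $w_p$. This vector is nonzero by \eqref{eq:psi}, and its squared length is less than $n_{p^-}=w_{p^-}w_p<w_p^2$. This is impossible. If $a$ is a block, apply the same argument to $\Phi_{p^-}$.
\end{proof}

Let $a$ be as in Lemma \ref{lem:split}, and let $p$ be an entry of weight $w$ of a child $s$. Let $v$ be the part of $v_p$ in the coordinates $I$, and put $\nu=|v|^2$. There are two types of entry.
\begin{itemize}
\item The entry is \emph{external} if $p^-\notin a$. Then
\begin{equation}\label{eq:ext}
g_s=wv,\qquad n_s=n+\nu w^2 .
\end{equation}
\item The entry is \emph{internal} if $p^-$ lies in another child $t$. Then $t=\{p^-\}$ by Lemma \ref{lem:noexit}, so $\infty\notin t$, and
\begin{equation}\label{eq:int}
g_s-g_t=wv,\qquad n_s+n_t=\nu w^2,\qquad n_t<w^2,\qquad q_t=w^2+\frac{n_t^2}{w^2}.
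\end{equation}
\end{itemize}
In both cases all $m$ coordinates of $v$ are nonzero integers, so $\nu\ge m$.

\subsection{Clusters that do not contain $\infty$}

\begin{lem}\label{lem:finite}
Let $a\subset\Pi$ be a cluster.
\begin{enumerate}
\item If $|a|\ge2$, then $a$ has at least two entries, and $Q_a\ge\sum_pn_a/w_p^2$, where the sum runs over its entries.
\item If $a$ has an entry of weight $w$, then $q_a\ge w^2+n_a^2/w^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $|a|\geq2$ and that $a$ has only one entry $p$. Then $a$ is a segment of a chain starting at $p$. Since the differences $w_{i+1}-w_i$ are nondecreasing,
\[
\frac1{n_a}=\sum_i\frac1{w_{i+1}-w_i}\left(\frac1{w_i}-\frac1{w_{i+1}}\right)<\frac1{w_p(w_p'-w_p)} .
\]
So $0<|\Phi_p-\Phi_a|^2=n_p-n_a<w_p^2$, which contradicts divisibility by $w_p$.

We prove the inequality in (1) by induction on $|a|$. We have $Q_a+3m=\sum_sQ_s$, summed over the children. For a child with at least two points, use the inductive hypothesis. For a child $\{p\}$, use $Q_p=n_p/w_p^2+n_p/w_p'^2$. Collecting terms by means of \eqref{eq:ext} and \eqref{eq:int} gives
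\begin{equation}\label{eq:count}
Q_a+3m\ \ge\sum_{\text{entries }p\text{ of }a}\frac{n_a}{w_p^2}\ +\sum_{\text{entries of children}}\nu\ +\ \sum_{p}\frac{n_p}{w_p'^2},
\end{equation}
where the last sum is over the children $\{p\}$ for which $p$ ends its chain. We must show that the last two sums add up to at least $3m$.

Each child has an entry, so the middle sum is at least $m(m+1)$. This suffices unless $m=1$ and the two children have exactly one entry each, with $\nu=1$. In that case both children are single points, and both are entries of $a$. Neither has a successor, by Lemma \ref{lem:noexit}. If their weights are $w$ and $\hat w$, then $n_a=w\hat w$ by \eqref{eq:children} and \eqref{eq:ext}. Since $n_p/w_p'^2=w_p^2/n_p$, the last sum is
\[
\frac{w^2}{w\hat w+w^2}+\frac{\hat w^2}{w\hat w+\hat w^2}=1,
\]
as required.

Part (2) is an equality if $|a|=1$. Otherwise, let $\hat w$ be the weight of a second entry. By \eqref{eq:psi}, $n_a$ is a multiple of $w\hat w$. So $n_a/\hat w^2\ge w^2/n_a$, and (2) follows from (1).
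\end{proof}

For a block $a$, let $\omega^a=\sum_{p\in a}\Phi_p/n_p$. This is the part of $\omega$ in the coordinates supported in $a$, so it is a nonzero integer vector. If $a$ is irregular, then $\omega^a=\sum_sg_s/n_s$ and $\ip{\omega^a}{g_s}=1$ for all children $s$. Since no $x_j$ with $j\in I$ is constant on $a$, it follows that
\begin{equation}\label{eq:irregular}
|\omega^a|^2\ge2\qquad\text{if $a$ is irregular.}
\end{equation}
If the block $a$ is a cluster, then exactly one $x_j$ is a nonzero constant $\kappa$ on $a$. In this case
\begin{equation}\label{eq:regular}
\Phi_a=\kappa e_j,\qquad n_a=\kappa^2,\qquad\omega^a=e_j/\kappa,\qquad d_j=\kappa,\qquad q_a=1+\kappa^2,
\end{equation}
where the last equality comes from \eqref{eq:R}.

\begin{lem}\label{lem:pairs}
A block $a\subset\Pi$ consists of the chains of two complementary fibers. Moreover, the block $a_0$ that contains $\infty$ satisfies $\ip d{\omega^{a_0}}=|\omega^{a_0}|^2$.
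\end{lem}

\begin{proof}
If $a$ were irregular, each of its $m$ children would have $n_s=|g_s|^2\ge m$. Then $|\omega^a|^2=\sum_s1/n_s\le1$, contrary to \eqref{eq:irregular}. So $a$ is a cluster. In \eqref{eq:regular}, both $\kappa$ and $1/\kappa$ are integers. Hence $n_a=1$ and $Q_a=2$. As $n_p\geq2$ for $p\in\Pi$, we have $|a|\ge2$. The entries of $a$ are the first points of its chains, and have weight $1$. By Lemma \ref{lem:finite}(1), there are exactly two of them. By \eqref{eq:chain}, the equation $n_a=1$ says that the two fibers are complementary.

Each such block contributes $1$ to both sides of the equation $\ip d\omega=|\omega|^2$, which proves the last assertion.
\end{proof}

\subsection{The block containing $\infty$}

\begin{lem}\label{lem:key}
Let $a$ be as in Lemma \ref{lem:split}, with $\infty\in a$. Suppose that the weight $w$ of every entry of $a$ satisfies
\begin{equation}\label{eq:hyp}
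w^2+\frac{n^2}{w^2}\ge q .
\end{equation}
Then $m=1$.
\end{lem}

\begin{proof}
Suppose that $m\ge2$, and let $r$ be the child containing $\infty$. For each other child $s$, choose an entry, and denote its data by $v_s$ and $\nu_s$. If this entry is internal, it comes from a one-point child other than $r$, whose own entry has smaller weight. If it is external of weight $w$, then Lemma \ref{lem:finite}(2), \eqref{eq:ext} and \eqref{eq:hyp} give
\begin{equation}\label{eq:extbound}
q_s\ge q+2\nu_sn+\nu_s^2w^2 .
\end{equation}

\smallskip
\emph{Case 1: $\nu_s\ge3$ for all $s\neq r$.} We claim that $R_s\ge R+2n$ for all $s\ne r$. For an external entry, \eqref{eq:extbound} gives
\[
R_s\ge R+2\nu_sn+\nu_s(\nu_s-3)w^2\ge R+2n .
\]
For an internal entry coming from $t$, Lemma \ref{lem:finite}(2) and \eqref{eq:int} give $n_s>n_t$ and
\[
q_s-q_t\ge\frac{n_s^2-n_t^2}{w^2}=\nu_s(n_s-n_t).
\]
Thus $R_s\ge R_t$, and the claim follows by induction on the weight. By \eqref{eq:children}, the claim says that $\ip d{g_s}\le-n$ for all $s\neq r$.

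Choose $j$ as in Lemma \ref{lem:split}(3). Put $M=x_j(r)$, $y_s=M-x_j(s)\geq0$, and $\eta=\sum_sg_s/n_s$. By \eqref{eq:average}, $e_j-M\eta=-\sum_{s\ne r}y_sg_s/n_s$. Pairing with $d$ gives
\[
d_j-M\ip d\eta\ge n\sum_s\frac{y_s}{n_s}.
\]
If $a$ is a cluster, then $\eta=0$ and the right side equals $M$. If $a$ is irregular, the right side is $0$, and $\ip d\eta=|\omega^a|^2\ge2$ by Lemma \ref{lem:pairs} and \eqref{eq:irregular}. In both cases $d_j\ge M$. But \eqref{eq:average} expresses $d_j$ as an average of the values $x_j(s)$ with positive coefficients, so $d_j<M$. This is a contradiction.

\smallskip
\emph{Case 2: $\nu_t=2$ for some child $t\ne r$.} Then $m=2$. We may assume that $I=\{1,2\}$ and $v_t=(1,1)$.

Suppose first that $a$ is irregular. Its children are $t$ and $r$. The entry of $t$ is external and has weight $1$, so $g_t=(1,1)$, and $g_r=(\lambda,-\lambda)$ for some $\lambda\neq0$. Then
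\[
(d_1,d_2)=\tfrac12(1+\lambda,\ 1-\lambda),\qquad\omega^a=\tfrac12(1+\lambda^{-1},\ 1-\lambda^{-1}).
\]
Hence $\ip d{\omega^a}=1$, which contradicts Lemma \ref{lem:pairs} and \eqref{eq:irregular}.

So $a$ is a cluster, with children $r$, $s$ and $t$. Expanding $x_1^2$ and $x_2^2$ in the orthonormal basis, we find that on $a$
\[
x_1^2=d_1x_1+A_{12}x_2+n,\qquad x_2^2=d_2x_2+A_{21}x_1+n .
\]
The constant term here is $|\Phi_a|^2$, contributed by the coordinates that are constant on $a$. Add these two equations to \eqref{eq:conic}, and substitute the result in \eqref{eq:children}. With $K=A_{12}+A_{21}$ and $\zeta=x_1(s)+x_2(s)$, we get
\begin{equation}\label{eq:qs}
q_s=q+4n+(x_1(s)-x_2(s))^2+2K\zeta .
\end{equation}

We claim that $K\zeta<0$. Let $w_t$ be the weight of the chosen entry of $t$. If that entry is external, then $g_t=(w_t,w_t)$, and \eqref{eq:conic} gives $K=w_t$. So $K\zeta=\ip{g_t}{g_s}=-n<0$. If it is internal, then $g_t=g_s+(w_t,w_t)$. In this case $w_t\zeta=\ip{g_t-g_s}{g_s}=-n_s$, so $\zeta<0$. Subtracting \eqref{eq:conic} at $s$ from \eqref{eq:conic} at $t$ gives $K=w_t+\zeta=w_t-n_s/w_t$, which is positive by \eqref{eq:int}. This proves the claim, and \eqref{eq:qs} yields
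\begin{equation}\label{eq:upper}
q_s<q+4n+2|g_s|^2=q+2n+2n_s .
\end{equation}

The chosen entries of $s$ and $t$ are not both internal. The vectors $g_s$ and $g_t$ are linearly independent, since $g_r,g_s,g_t$ span the plane and $g_r/n_r+g_s/n_s+g_t/n_t=0$. Hence $v_s$ and $v_t$ are linearly independent. Their inner product is negative, because $\ip{g_s}{g_t}$, $\ip{g_t-g_s}{g_s}$ and $\ip{g_s-g_t}{g_t}$ are all negative. So $v_s$ is not of the form $(\pm1,\pm1)$, and $\nu_s\ge5$.

Let $w$ be the weight of the chosen entry of $s$. If it is external, \eqref{eq:extbound} gives $q_s\ge q+10n+5|g_s|^2$, contrary to \eqref{eq:upper}. If it is internal, then the entry of $t$ is external, so $q\le q_t$ by \eqref{eq:extbound}. By \eqref{eq:int} we have $q_t<2w^2$, $n<n_t<w^2$ and $n_s>4w^2$. Therefore
\[
q_s>\frac{n_s^2}{w^2}>4n_s>2n_s+8w^2>q+2n+2n_s,
\]
again contrary to \eqref{eq:upper}.
\end{proof}

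\begin{proof}[Proof of Theorem \ref{thm:lattice}]
By Lemma \ref{lem:pairs}, the chains outside $a_0$ form complementary pairs. All entries of $a_0$ have weight $1$. If $a_0$ were irregular, it would satisfy \eqref{eq:hyp} and have $m\ge2$, contradicting Lemma \ref{lem:key}. So $a_0$ is a cluster. Lemma \ref{lem:pairs} and \eqref{eq:regular} give $\kappa^2=1$, that is, $n_{a_0}=1$ and $q_{a_0}=2$.

We now remove the points of $a_0\smallsetminus\{\infty\}$ one at a time. At each stage we have a cluster $a$ with $\infty\in a\subset a_0$, and coprime positive integers $u,u'$, with the following properties.
\begin{enumerate}
\item[(i)] $n_a=uu'$ and $q_a=u^2+u'^2$.
\item[(ii)] The set $a_0\smallsetminus a$ is a union of initial segments of chains, one for each of the numbers $u,u'$ that exceeds $1$. At the last point $p$ of the segment, $w_p'$ equals that number.
\end{enumerate}
These hold for $a=a_0$ and $u=u'=1$. Suppose that they hold for some $a\ne\{\infty\}$. By (ii), every entry of $a$ has weight $1$, $u$ or $u'$, and each of these satisfies \eqref{eq:hyp}. So $m=1$ by Lemma \ref{lem:key}.

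Let $s$ and $r\ni\infty$ be the two children, and let $x>0$ and $-y<0$ be the values of $x_j$ on them, where $I=\{j\}$. By \eqref{eq:children} and \eqref{eq:average}, we have $xy=n_a$, $d_j=x-y$, and
\[
n_s=x(x+y),\qquad n_r=y(x+y),\qquad q_s=q_a+x^2+2n_a,\qquad q_r=q_a+y^2+2n_a .
\]
Every entry of $s$ is external, so its weight $w$ divides $x$. Lemma \ref{lem:finite}(2) gives
\[
q_a+x^2+2n_a\ \ge\ \Big(w^2+\frac{n_a^2}{w^2}\Big)+\frac{x^2}{w^2}\,(x^2+2n_a).
\]
Together with \eqref{eq:hyp}, this forces $w=x$ and $x^2+y^2=u^2+u'^2$. After relabeling, $x=u$ and $y=u'$. Thus $q_s=u^2+(u+u')^2$. If $|s|\ge2$, Lemma \ref{lem:finite}(1) would give $q_s\ge2(u+u')^2$, which is false. So $s=\{p\}$, with $w_p=u$ and $w_p'=u+u'$.

If $u=1$, the point $p$ starts a new chain. If $u>1$, it extends the segment belonging to $u$. Since $n_r=u'(u+u')$ and $q_r=u'^2+(u+u')^2$, properties (i) and (ii) hold for $r$ and the pair $(u+u',u')$.

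The process ends with $a=\{\infty\}$. By (ii) and \eqref{eq:chain}, $a_0$ contains at most two chains, and the product of their multiplicities is $uu'$. By (i), this product equals $n_\infty=1/\varepsilon$. Hence $Y$ is standard.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is admissible and $t_X$ has finite order in the abelianization of $\MCG(X)$, then $Y$ is standard by Proposition \ref{prop:cube} and Theorem \ref{thm:lattice}. This proves (1). Part (2) is Lemma \ref{lem:standard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ZHS}]
The manifold $Y$ has at least three singular fibers, with pairwise coprime multiplicities. Complementary fibers have equal multiplicities, so $Y$ is not standard. The filling is admissible, and a product of commutators and elements of finite order is torsion in the abelianization. So Theorem \ref{thm:main} gives the first assertion. If $X$ is simply connected, then $t_X$ is topologically isotopic to the identity rel boundary by the theorem of Orson and Powell \cite{OP}, since it acts trivially on homology.
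\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
In both cases $X$ is a rational homology ball, so it is admissible with either orientation. It suffices to check that $Y$ is not standard. In (1) the action is free and $\varepsilon=4$, so this is clear.

In (2), the singularity is rational and $K_P^2+N=0$, where $K_P$ is the canonical class of $P$ \cite{SSW08}. Rationality implies that $g=0$ and that the number of chains is at most $b_0+1$ \cite{Lau72}. We also use the formula \cite{NN04}
\[
K_P^2+N=5-\varepsilon-\frac{\chi^2}\varepsilon-12\sum_i\mathbf s(\beta_i,\alpha_i),\qquad\chi=2-\sum_i\Big(1-\frac1{\alpha_i}\Big),
\]
where $\mathbf s$ is the Dedekind sum.

Suppose that $Y$ is standard, with $k$ complementary pairs and $\delta\le2$ further fibers. Define $u,u'$ as in the proof of Lemma \ref{lem:standard}. Since $Y\ne S^3$, we have $k\ge1$. There are $2k+\delta$ chains and $b_0=k+1$, so $k\le2-\delta$. The Dedekind sums of a complementary pair cancel. Comparing with the fibration of $S^3$ of type $(u,u')$, for which $K_P^2+N$ also vanishes, we get $\chi^2=(1/u+1/u')^2$. Hence
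\[
\frac1u+\frac1{u'}=\sum_{\text{pairs}}\Big(1-\frac1\alpha\Big)<k\le2-\delta .
\]
This is impossible, because $2-\delta$ of the numbers $u,u'$ are equal to $1$.
\end{proof}

\end{document}
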